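\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Discriminants and factors of quasi-Hermite polynomials]
{Nonsquare discriminants and large factors of quasi-Hermite polynomials, with applications to Hausdorff-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_r$ be the hyperelliptic curve $y^2=\disc(H_{r+1}+cH_r)$, where $H_r$ is the Hermite polynomial. Sawa and Uchida showed that $C_r$ has no $2$-adic point for $r$ in five of the eight classes modulo $8$. We prove that, over any number field and for every $A$, the curve $C_r$ fails to be locally soluble for all but $O(X/(\log X)^A)$ integers $r\le X$. A zero-free half-plane for Dedekind zeta functions, as recently announced, turns this into a power saving. Over an imaginary quadratic field there are $\gg X^{1/2}$ exceptions. We also prove that a quasi-Hermite polynomial of order $k$ and large degree $n$ has an irreducible factor of degree at least $n-k-3$, uniformly in its coefficients.
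\end{abstract}

\maketitle

\section{Introduction}

The zeros of the quasi-Hermite polynomial $H_{n;c}=H_n+cH_{n-1}$ are the nodes of a quadrature formula of degree $2n-2$ for the weight $e^{-t^2}$. Their arithmetic therefore governs a system of Diophantine equations which goes back to Hausdorff's work on Waring's problem. For $c=0$, Schur~\cite{Sch29,Sch31} proved irreducibility over $\qq$ apart from a trivial factor $x$. Our subject is what can be said for all $c$ at once.

Sawa and Uchida~\cite{SU19} found a closed formula for $\disc(H_{n;c})$. They deduced that it is never a square in $\qq_2$ if $n\equiv3,4,5,6,7\pmod 8$. More precisely, the curve
\[
C_r\colon\ y^2=\disc(H_{r+1;c})
\]
has no $\qq_2$-point exactly when $r\equiv2,3,4,5,6\pmod8$ \cite[Theorems~5.6 and~5.8]{SU19}. They found obstructions at odd primes by computer for $r\le40$, and asked for an improvement of their theorem. In~\cite{SU20} they obtained further nonsolvability results for Hausdorff-type equations from a different curve, defined by the Christoffel--Darboux kernel. More general discriminant formulas are due to Matsumura~\cite{Ma}; see also Ismail, Jang, Kim and Stanton~\cite{IJKS}. We know of no later progress on $C_r$ itself.

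In this paper we raise the proportion $5/8$ to $1$, and replace $\qq$ by any number field $K$. Let $S_K(X)$ count the $r\le X$ for which $C_r$ has a point over every completion of $K$. The result of~\cite{SU19} gives $S_\qq(X)\le 3X/8+O(1)$. Our main result, Theorem~\ref{thm:main}, gives unconditionally
\[
S_K(X)\ll_{K,A}X/(\log X)^A\qquad\text{for every }A>0 .
\]
If Dedekind zeta functions have no zeros with $\operatorname{Re}s>\theta$, it gives
\[
S_K(X)\ll X^{(3+\theta)/4}(\log X)^4 .
\]
Such a half-plane, with $\theta=31/32$, has recently been announced (see Subsection~\ref{subsec:tools}). The exceptional set cannot be removed in general, since $S_K(X)\gg X^{1/2}$ when $K$ is imaginary quadratic. Whether $C_r(\qq)$ is empty for \emph{every} $r\ge2$ is not decided here.

We prove two further results. For almost all $r$, the curve $C_r$ has no point over any number field of odd degree (Theorem~\ref{thm:odd}); compare the work of Bhargava, Gross and Wang~\cite{BGW} on random hyperelliptic curves. For \emph{all} large $n$, every quasi-Hermite polynomial of order $k$ over $K$ is irreducible apart from a factor of degree at most $k+3$ (Theorem~\ref{thm:factor}).

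Section~\ref{sec:pre} collects the facts that we use. In Section~\ref{sec:local} we find an obstruction at odd primes $p$, which depends on $n$ modulo $p$ and on the parity of the exponent of $p$ in a double factorial. Section~\ref{sec:parity} shows that these parities are independent enough for a sieve. The theorems on $C_r$ are proved in Section~\ref{sec:main}. Section~\ref{sec:factor} treats irreducible factors and Hausdorff-type equations, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminary}\label{sec:pre}

We write $v_p$ for the $p$-adic valuation and $d_M$ for the absolute value of the discriminant of a number field $M$. We put $(-1)!!=1$. The standard identities for $H_n$ are listed in Appendix~\ref{app}.

\subsection{The discriminant formula}

For $n\ge0$ let
\[
h_n(w,u)=\sum_{0\le i\le n/2}(-1)^i\binom n{2i}(2i-1)!!\,u^iw^{n-2i}.
\]
Then $H_n(x)=h_n(2x,2)$ and $h_{n+1}=wh_n-nuh_{n-1}$. For $n\ge1$ put
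\[
E_n(u)=h_n(u+n,u)-u\,h_{n-1}(u+n,u),\qquad G_n(x)=2^{n-1}E_n(x^2/2).
\]
For example, $E_1=1$, $E_2=u+4$ and $E_3=u^2+9u+27$. By \cite[Theorem~4.10]{SU19},
\[
\disc(H_{n;c})=2^{n(3n-5)/2}\prod_{i=1}^{n-1}i^i\cdot(-c)^nH_{n;c}\Bigl(-\frac{c^2+2n}{2c}\Bigr).
\]
In our notation this reads
\begin{equation}\label{eq:disc}
\disc(H_{n;c})=2^{3n(n-1)/2}\prod_{i=1}^{n-1}i^i\cdot E_n(c^2/2).
\end{equation}
The product $\prod_{i<n}i^i$ is a square times $(2\lfloor n/2\rfloor-1)!!$. For an odd prime $p$ and $m\ge0$ we therefore define
\[
\eps_p(m)=(-1)^{v_p((2m-1)!!)}.
\]
As in~\cite{SU19}, the curve $C_{n-1}$ includes two points at infinity. They are rational over a field exactly when the leading coefficient in $c$ of \eqref{eq:disc} is a square there.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[{\rm(i)}] $E_n\in\zz[u]$ is monic of degree $n-1$, and $E_n(0)=n^n$.
\item[{\rm(ii)}] If $p$ is an odd prime, $n\ge j\ge1$ and $n\equiv j\pmod p$, then
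\[
E_n(u)\equiv(u+j)^{n-j}E_j(u)\pmod p.
\]
\item[{\rm(iii)}] If $n$ is even, then $E_n(-n)=2E_n'(-n)=(n-1)!!\,n^{n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:E}]
(i) The terms of index $i$ have degree at most $n-i$ in $u$. Those with $i=0$ add up to $n(u+n)^{n-1}$. Those with $i=1$ contribute $\binom{n-1}2-\binom n2=1-n$ to the coefficient of $u^{n-1}$. Also $h_n(n,0)=n^n$.

(ii) Modulo $p$ we have $h_p\equiv w^p$ and $h_{p+1}\equiv w^{p+1}$. The recurrence then gives the classical congruence (cf.~Carlitz~\cite{Ca})
\begin{equation}\label{eq:carlitz}
h_{p+i}\equiv w^ph_i\pmod p\qquad(i\ge0).
\end{equation}
Apply it repeatedly to $h_n$ and $h_{n-1}$.

(iii) With $w=u+n$, the last terms of $h_n$ and $h_{n-1}$ give
\[
E_n(u)\equiv(n-1)!!\,(-u)^{n/2}(1+w)\pmod{w^2}.\qedhere
\]
\end{proof}

\subsection{Prime ideals and two inequalities}\label{subsec:tools}

For $1/2\le\theta<1$, let $\mathrm Z(\theta)$ be the statement that no Dedekind zeta function vanishes in $\operatorname{Re}s>\theta$. Thus $\mathrm Z(1/2)$ is the generalized Riemann hypothesis. Following the preprint~\cite{OAI}, Cureton and Thorner have announced $\mathrm Z(31/32)$; see the account and the further work in Liu~\cite{Liu}. Since these are recent preprints, we keep $\mathrm Z(\theta)$ as an explicit hypothesis. It enters only Lemma~\ref{lem:primes}(ii) and Theorem~\ref{thm:main}(ii).

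Under $\mathrm Z(\theta)$ the nontrivial zeros lie in $1-\theta\le\operatorname{Re}s\le\theta$. The explicit formula of Lagarias and Odlyzko~\cite{LO} then gives, exactly as for $\theta=1/2$ (see also~\cite{FSW}),
\begin{equation}\label{eq:pit}
\sum_{N\mathfrak p\le x}\log N\mathfrak p=x+O_\theta\bigl(x^\theta\log x\,(\log d_M+[M:\qq]\log x)\bigr)
\end{equation}
for all $x\ge2$ and all number fields $M$. Here $\mathfrak p$ runs over the prime ideals of $M$.

We use two standard inequalities \cite[Chapters~7 and~8]{IK}. By the \emph{large sieve}, a set of integers in $[1,X]$ which avoids $\omega(p)$ classes modulo each prime $p\le2\sqrt X$ has size
\begin{equation}\label{eq:ls}
\ll X\Bigl(\sum_p\omega(p)/p\Bigr)^{-1}.
\end{equation}
By \emph{van der Corput's inequality}, for a sequence $u_b=\pm1$ and integers $1\le Y\le B$,
\begin{equation}\label{eq:vdc}
\Bigl|\frac1B\sum_{0\le b<B}u_b\Bigr|^2\ll\frac1Y\sum_{0\le h<Y}\Bigl|\frac1B\sum_{0\le b<B}u_bu_{b+h}\Bigr|+\frac YB.
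\end{equation}

\section{Local obstructions at odd primes}\label{sec:local}

We first give a criterion for local insolubility, and then find many primes to which it applies.

\begin{proposition}\label{prop:local}
Let $p$ be an odd prime and $1\le j<p$. Let $F/\qq_p$ be a finite extension with odd ramification index, in whose residue field $(x^2+2j)G_j(x)$ has no root. If $n\ge2$, $n\equiv j\pmod p$ and $\eps_p(\lfloor n/2\rfloor)=-1$, then $C_{n-1}(F)=\emptyset$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $v$ be the normalized valuation of $F$ and let $c\in F$. If $v(c)\ge0$, then $E_n(c^2/2)$ is a unit by Lemma~\ref{lem:E}(ii). If $v(c)<0$, it has valuation $2(n-1)v(c)$ by Lemma~\ref{lem:E}(i). On the other hand $v(\prod_{i<n}i^i)$ is odd. So every value of \eqref{eq:disc} has odd valuation, and so has its leading coefficient.
\end{proof}

This already gives infinite families in the three classes $r\equiv7,0,1\pmod8$ not covered in~\cite{SU19}.

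\begin{corollary}\label{cor:23}
If $p\equiv23\pmod{24}$ is prime, then $C_r(\qq_p)=\emptyset$ for $r=p$, $p+1$ and $p+2$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:23}]
Take $n=p+j$ with $j=1,2,3$, so that $p$ divides $(2\lfloor n/2\rfloor-1)!!$ exactly once. We have $G_1=1$, $G_2=x^2+8$ and $\disc(E_3)=-27$. The numbers $-2,-4,-6,-8,-27$ are nonsquares modulo $p$.
\end{proof}

\subsection{A supply of obstructing primes}\label{subsec:supply}

In this subsection $K$ is a Galois extension of $\qq$ of degree $\kappa$ which contains $\sqrt{-1}$. Implied constants may depend on $K$. Fix a prime $p_1\ne7$ unramified in $K$. Let $\cJ$ be the set of integers $j=q+1$, where $q$ is a prime unramified in $K$ with
\[
q\equiv2\pmod7,\qquad q\equiv p_1-1\pmod{p_1^2}.
\]
Note that $p_1$ and $q$ are odd and that $j\ge24$. By the prime number theorem for progressions, each of the classes $0$ and $2$ modulo $4$ contains $\gg J/\log J$ elements of $\cJ$ up to $J$, for large $J$.

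\begin{lemma}\label{lem:irr}
For $j\in\cJ$, both $x^2+2j$ and $G_j(x)$ are irreducible over $K$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:irr}]
The first polynomial is Eisenstein at the primes above $p_1$. By Lemma~\ref{lem:E}, we have $E_j(w-j)\equiv w^q\pmod q$, and the constant term $q!!\,j^{j/2}$ is divisible by $q$ exactly once. So $E_j(w-j)$ is Eisenstein at the primes of $K$ above $q$. Let $\alpha$ be a root of $E_j$. Then $F=\qq(\alpha)$ is linearly disjoint from $K$, and $\Gal(FK/F)\cong\Gal(K/\qq)$.

Suppose that $G_j$ is reducible over $K$. Then $\sqrt{2\alpha}\in FK$, so $F(\sqrt{2\alpha})=F(\sqrt e)$ for some $e\in\qq^\times$. Hence $2e\alpha$ is a square in $F$. Since $j\equiv3\pmod 7$, Lemma~\ref{lem:E}(ii) gives
\[
E_j(u)\equiv(u-4)^{j-3}(u-2)(u-3)\pmod7.
\]
By Hensel's lemma there are embeddings $F\to\qq_7$ sending $\alpha$ to elements $\alpha_1\equiv2$ and $\alpha_2\equiv3$ modulo $7$. Both $2e\alpha_1$ and $2e\alpha_2$ are squares in $\qq_7$, hence so is $\alpha_1\alpha_2$. But $6$ is not a square modulo $7$.
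\end{proof}

Let $\cP_j$ be the set of primes $p>j$ which split completely in $K$ and modulo which $(x^2+2j)G_j(x)$ has no root.

\begin{lemma}\label{lem:primes}
Let $j\in\cJ$.
\begin{enumerate}
\item[{\rm(i)}] We have $\sum_{p\in\cP_j,\,p\le z}1/p\ge(4\kappa)^{-1}\log\log z-O_j(1)$.
\item[{\rm(ii)}] Assume $\mathrm Z(\theta)$. If $P$ is large and $j\le P^{(1-\theta)/2}/(\log P)^2$, then $\cP_j$ has $\gg P/\log P$ elements in $(P,2P]$, uniformly in $j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:primes}]
Let $\beta$ be a root of $G_j$, and put
\[
M_1=K,\quad M_2=K(\sqrt{-2j}),\quad M_3=K(\beta),\quad M_4=M_2M_3.
\]
Let $p>j$ be a prime not dividing $d_K\disc(G_j)$. It is unramified in each $M_i$. So the number $a_i(p)$ of prime ideals of $M_i$ of norm $p$ equals the number of embeddings $M_i\to\qq_p$. We claim that
\begin{equation}\label{eq:ind}
4\kappa\cdot\mathbf 1_{\cP_j}(p)\ge4a_1(p)-2a_2(p)-2a_3(p)+a_4(p).
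\end{equation}
If $p$ does not split completely in $K$, both sides vanish. Otherwise let $\chi=\bigl(\frac{-2j}p\bigr)$, and let $\nu$ be the number of roots of $G_j$ modulo $p$. By Lemma~\ref{lem:irr} and Hensel's lemma,
\[
a_1=\kappa,\quad a_2=\kappa(1+\chi),\quad a_3=\kappa\nu,\quad a_4\le\kappa\nu(1+\chi).
\]
So the right side of \eqref{eq:ind} is at most $\kappa(1-\chi)(2-\nu)$. As $G_j$ is even and separable modulo $p$, the number $\nu$ is even. Hence this bound is $4\kappa$ if $p\in\cP_j$, and is at most $0$ otherwise. This proves the claim.

By the prime ideal theorem, $\sum_{p\le z}a_i(p)/p=\log\log z+O_j(1)$. Since $4-2-2+1=1$, we obtain (i).

The monic polynomial $G_j\in\zz[x]$ has degree $2j-2$ and coefficients of size $j^{O(j)}$. By Hadamard's inequality $\log|\disc(G_j)|\ll j^2\log j$. The root discriminant of a compositum is at most the product of the root discriminants. Hence $\log d_{M_i}\ll j^2\log j$, while $[M_i:\qq]\ll j$. Now \eqref{eq:pit} gives
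\[
\sum_{P<p\le2P}a_i(p)\log p=P+O\bigl(P^\theta j^2(\log P)^2\bigr)=P+o(P).
\]
Here the prime ideals of degree greater than one contribute $O(j\sqrt P\log P)$, which has been absorbed. The $O(j^2)$ primes $p>P$ dividing $\disc(G_j)$ contribute $O(j^3\log P)=o(P)$, because $j\le P^{1/4}$. Summing \eqref{eq:ind} with weight $\log p$, we obtain (ii).
\end{proof}

\section{Parities of exponents in double factorials}\label{sec:parity}

The sign $\eps_p(m)$ depends on all the digits of $m$ in base $p$, so the condition in Proposition~\ref{prop:local} is not a congruence. In this section we show that one can still sieve with it. Correlations and van der Corput's inequality were used in this way for digital functions by B\'esineau~\cite{Be} and Kim~\cite{Kim}. Luca and St\u anic\u a~\cite{LS} applied Kim's theorem to the exponents in $n!$. We need much larger primes, and so we prove the required estimate directly.

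\begin{proposition}\label{prop:sieve}
Let $\cJ_0$ be a finite set of integers $j\ge16$. For $j\in\cJ_0$ let $\mathcal S_j$ be a set of primes greater than $j$. Suppose that, for some $D>0$,
\[
\sum_{j\in\cJ_0}\ \sum_{p\in\mathcal S_j,\,p\le z}\frac1p\ge D\log\log z-O(1)\qquad(z\to\infty).
\]
Then for all but $O(X/(\log X)^{D/4})$ positive integers $n\le X$ there are $j\in\cJ_0$ and $p\in\mathcal S_j$ with $n\equiv j\pmod p$ and $\eps_p(\lfloor n/2\rfloor)=-1$.
\end{proposition}

For $m,h\ge0$ put
\[
w_{p,h}(m)=\eps_p(m)\eps_p(m+h)=\prod_{i=1}^h(-1)^{v_p(2m+2i-1)}.
\]
For every $e\ge1$, this function of $m$ is constant on each class modulo $p^e$, with at most $h$ exceptional classes. It therefore has a mean value, which we denote by $\gamma_p(h)$.

\begin{lemma}\label{lem:corr}
Let $p\ge17$ be a prime.
\begin{enumerate}
\item[{\rm(i)}] The mean value of $w_{p,ph}$ on each class modulo $p$ is $\gamma_p(ph)=(-1)^h\gamma_p(h)$.
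\item[{\rm(ii)}] If $h\ge0$ runs over any complete residue system modulo $p^{2L}$, then the average of $|\gamma_p(h)|$ is at most $(3/4)^L$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
We drop the index $p$. Write $m=a+pb$ with $|a|<p/2$. The positive odd multiples of $p$ below $2m$ are $p,3p,\dots,(2b-1)p$, so
\[
\eps(a+pb)=(-1)^b\eps(b).
\]
Let $h=h_0+ph_1$ with $0\le h_0\le p$. It follows that $w_h(a+pb)$ equals $(-1)^{h_1}w_{h_1}(b)$ for $p-h_0$ values of $a$, and $(-1)^{h_1+1}w_{h_1+1}(b)$ for the others. The case $h_0=0$ gives (i). In general,
\begin{equation}\label{eq:rec}
\gamma(h_0+ph_1)=(-1)^{h_1}\bigl((1-\tau)\gamma(h_1)-\tau\gamma(h_1+1)\bigr),\qquad\tau=h_0/p.
\end{equation}

Put $\Gamma(h)=\max(|\gamma(h)|,|\gamma(h+1)|)\le1$ and $h_2=\lfloor h_1/p\rfloor$. Applying \eqref{eq:rec} to $h_1$ and $h_1+1$, we find
\[
|\gamma(h_1)|\le\Gamma(h_2),\qquad|\gamma(h_1+1)-\gamma(h_1)|\le2\Gamma(h_2)/p.
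\]
So the right side of \eqref{eq:rec} has absolute value at most $(|1-2\tau|+2/p)\Gamma(h_2)$. For $0\le h_0<p$ we use this with $h_0$ and with $h_0+1$, and get
\[
\Gamma(h)\le\lambda(h_0)\,\Gamma(\lfloor h/p^2\rfloor),\qquad\lambda(h_0)=|1-2h_0/p|+4/p.
\]
By iteration, $|\gamma(h)|$ is at most the product of the values of $\lambda$ at the base $p$ digits of $h$ in positions $0,2,\dots,2L-2$. These digits are independent and uniformly distributed. The average of $\lambda$ is $\frac12+\frac1{2p^2}+\frac4p\le\frac34$, which proves (ii).
\end{proof}

For large $X$ put
\[
\Lambda=\log X,\qquad z=\exp(\Lambda^{1/2}),\qquad\eta=\exp(-\Lambda^{1/8}/8).
\]

\begin{lemma}\label{lem:equi}
Let $Q$ be a product of at most $\Lambda^{1/8}$ distinct primes in $[17,z]$, and let $I$ be a nonempty set of its prime factors. Then, uniformly in $Q$, $I$ and $a$,
\[
\sum_{\substack{0\le m<X\\ m\equiv a\ (\mathrm{mod}\ Q)}}\ \prod_{p\in I}\eps_p(m)\ll\eta\,\frac XQ.
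\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:equi}]
Fix $p_0\in I$. Put $L=\lfloor\Lambda^{1/8}\rfloor$, $Y=p_0^{2L}$ and $T=\exp(\Lambda^{3/4})$. For $p\mid Q$ let $p^{e_p}$ be the least power of $p$ which is at least $T$, and let $W=\prod_{p\mid Q}p^{e_p}$. Then
\[
QY\le\exp(3\Lambda^{5/8}),\qquad W\le\exp(2\Lambda^{7/8}).
\]
Let $0\le h<Y$ and $p\in I$. The class of $a$ modulo $p$ contains at least $T/z$ classes modulo $p^{e_p}$. On all but at most $QY$ of them, $w_{p,Qh}$ is constant. Replacing it by $0$ on the others, we obtain a function of period $p^{e_p}$. By Lemma~\ref{lem:corr}(i), its mean on the class of $a$ modulo $p$ is $\gamma_p(Qh)+O(QYz/T)$.

We now cut $[0,X)$ into intervals of length $W$ and use the Chinese remainder theorem. The average of $\prod_{p\in I}w_{p,Qh}(m)$ over the $m$ in our sum is then
\[
\prod_{p\in I}\gamma_p(Qh)+O\Bigl(\frac{|I|QYz}T+\frac WX\Bigr).
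\]
Its absolute value is at most $|\gamma_{p_0}(hQ/p_0)|+O(T^{-1/2})$. As $h$ varies, $hQ/p_0$ runs over a complete residue system modulo $p_0^{2L}$. By \eqref{eq:vdc} and Lemma~\ref{lem:corr}(ii), the square of the average of $\prod_{p\in I}\eps_p(m)$ is
\[
\ll(3/4)^L+T^{-1/2}+QY/X\ll\eta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
We use Brun's pure sieve. Fix $\delta\in\{0,1\}$ and write $n=2m+\delta$ with $0\le m<X$. For a prime $p\in[17,z]$ let $\omega(p)$ be the number of $j\in\cJ_0$ with $p\in\mathcal S_j$. These $j$ are distinct modulo $p$. Let $\mathcal A_p$ be the set of $m$ such that $\eps_p(m)=-1$ and $2m+\delta$ is congruent modulo $p$ to one of them. Put $g(p)=\omega(p)/(2p)$ and $\mu=\sum_pg(p)$. Then
\[
(D/4)\log\Lambda-O(1)\le\mu\ll\log\Lambda.
\]
Let $t$ be the least even integer with $t\ge8\mu$. For large $X$ we have $t\le\Lambda^{1/8}$.

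Let $I$ be a set of at most $t$ of these primes. We expand $\prod_{p\in I}(1-\eps_p(m))/2$, and apply Lemma~\ref{lem:equi} in each of the $\prod_{p\in I}\omega(p)$ relevant classes modulo $\prod_{p\in I}p$. The proportion of $m$ lying in $\bigcap_{p\in I}\mathcal A_p$ is thus
\[
\prod_{p\in I}g(p)+O\Bigl(\eta\prod_{p\in I}2g(p)\Bigr).
\]
By the Bonferroni inequalities, the proportion of $m$ lying in no $\mathcal A_p$ is at most
\[
\sum_{|I|\le t}(-1)^{|I|}\prod_{p\in I}g(p)+O(\eta e^{2\mu})
\le\prod_p(1-g(p))+\frac{\mu^{t+1}}{(t+1)!}+O(\eta e^{2\mu}).
\]
The first term on the right is at most $e^{-\mu}$, and the second is at most $(e/8)^{8\mu}\le e^{-\mu}$. The third is smaller than any power of $1/\Lambda$. So the proportion is $O(\Lambda^{-D/4})$.
\end{proof}

\section{Nonexistence theorems}\label{sec:main}

We can now prove our main result. Recall that $S_K(X)$ is the number of positive integers $r\le X$ such that $C_r$ has a point over every completion of $K$.

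\begin{theorem}\label{thm:main}
Let $K$ be a number field.
\begin{enumerate}
\item[{\rm(i)}] For every $A>0$ we have $S_K(X)\ll_{K,A}X/(\log X)^A$.
\item[{\rm(ii)}] If $\mathrm Z(\theta)$ holds, then $S_K(X)\ll_{K,\theta}X^{(3+\theta)/4}(\log X)^4$.
\item[{\rm(iii)}] If $K$ contains an imaginary quadratic field and $X$ is large, then $C_r(K)\ne\emptyset$ for $\gg_KX^{1/2}$ integers $r\le X$.
\end{enumerate}
\end{theorem}

The exponent in (ii) is $127/128$ for the announced value $\theta=31/32$, and $7/8$ under the generalized Riemann hypothesis. In terms of discriminants, part (i) immediately gives the following.

\begin{corollary}
For all but $O_{K,A}(X/(\log X)^A)$ integers $n\le X$, there is no $c\in K$ for which $\disc(H_{n;c})$ is a square in $K$. For these $n$ and every $c\in K$, the Galois group of $H_{n;c}$ over $K$ contains an odd permutation.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
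Enlarging $K$ does not decrease $S_K(X)$. In (i) and (ii) we may therefore take $K$ as in Subsection~\ref{subsec:supply}. For $p\in\cP_j$, the field $\qq_p$ is then a completion of $K$.

(i) Choose a finite set $\cJ_0\subset\cJ$ with at least $16\kappa A$ elements. By Lemma~\ref{lem:primes}(i), Proposition~\ref{prop:sieve} applies with $\mathcal S_j=\cP_j$ and $D=4A$. For each $n$ outside its exceptional set, Proposition~\ref{prop:local} gives $C_{n-1}(\qq_p)=\emptyset$ for some $j\in\cJ_0$ and $p\in\cP_j$.

(ii) It suffices to count the $n\le X$ in a fixed class $a$ modulo $4$ for which $C_{n-1}$ is everywhere locally soluble. Put $P=\sqrt X$ and $J=P^{(1-\theta)/2}/(\log P)^2$. Let $\cJ_1$ be the set of $j\in\cJ$ with $j\le J$ and $a-j\equiv1$ or $2\pmod4$. This congruence selects one of the two even classes modulo $4$, so $|\cJ_1|\gg J/\log X$.

Let $j\in\cJ_1$ and $p\in\cP_j\cap(P,2P]$, and suppose that $n=lp+j$. Since $\sqrt{-1}\in K$, we have $p\equiv1\pmod4$. Hence $l\equiv1$ or $2\pmod4$. The number of positive odd multiples of $p$ below $n$ is $\lceil l/2\rceil$, which is odd. None of them is divisible by $p^2>X$. Thus $\eps_p(\lfloor n/2\rfloor)=-1$, and $C_{n-1}(\qq_p)=\emptyset$ by Proposition~\ref{prop:local}.

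So the integers being counted avoid the class $j$ modulo $p$ for all such pairs $(j,p)$. By Lemma~\ref{lem:primes}(ii), the sum in \eqref{eq:ls} is $\gg J/(\log X)^2$. Their number is therefore
\[
\ll X(\log X)^2/J\ll X^{(3+\theta)/4}(\log X)^4.
\]

(iii) Let $4\mid n$ and $c^2=-2n$. By \eqref{eq:disc} and Lemma~\ref{lem:E}(iii),
\[
\disc(H_{n;c})=2^{3n(n-1)/2}\cdot n^{n/2}\cdot\Bigl((n-1)!!\prod_{i<n}i^i\Bigr).
\]
Each of the three factors is a square in $\zz$. Hence
\begin{equation}\label{eq:point}
C_{n-1}\bigl(\qq(\sqrt{-2n})\bigr)\ne\emptyset\qquad\text{whenever }4\mid n.
\end{equation}
If $\sqrt{-d}\in K$ for a positive integer $d$, take $n=8ds^2$ with $s=1,2,\dots$.
\end{proof}

A different choice of primes treats infinitely many fields at once.

\begin{theorem}\label{thm:odd}
Let $A>0$. For all but $O_A(X/(\log X)^A)$ integers $r\le X$, the curve $C_r$ has no point over any number field of odd degree.
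\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $q\ge17$ be a prime and $j=q+1$. Let $\mathcal S_j$ be the set of primes $p>j$ modulo which $x^2+2j$ and $G_j$ are both irreducible. We claim that $\mathcal S_j$ contains, up to finitely many primes, a Chebotarev set of density at least $1/(4q)$.

As in Lemma~\ref{lem:irr}, the polynomial $E_j(w-j)$ is Eisenstein at $q$ of degree $q$. By Lemma~\ref{lem:E}(iii) its linear coefficient has valuation $1$. So its derivative has valuation $1$ at every root, and $v_q(\disc E_j)=q$ is odd.

Let $M$ be the splitting field of $E_j$, with Galois group $G\subset S_q$. A Sylow $q$-subgroup $\Pi$ of $G$ is generated by a $q$-cycle and is its own centralizer. Hence at least $|G|/q$ elements of $G$ are $q$-cycles. Let $G_0\supset\Pi$ be the intersection of the subgroups of index $2$. By the Frattini argument, $G/G_0$ is a quotient of the cyclic group $N_G(\Pi)/\Pi$. So the only quadratic subfield of $M$ is $\qq(\sqrt{\disc E_j})$, which is ramified at $q$. It follows that $M$ is linearly disjoint from $M'=\qq(\sqrt{-2},\sqrt{-2j})$.

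Consider the primes $p>j$ not dividing $\disc E_j$ whose Frobenius is a $q$-cycle on $M$ and complex conjugation on $M'$. They have density at least $1/(4q)$. Modulo such a prime, $x^2+2j$ and $E_j$ are irreducible. If $\alpha\in\mathbb F_{p^q}$ is a root of $E_j$, the norm of $2\alpha$ is $-2^qj^j$, a nonsquare in $\mathbb F_p$. So $2\alpha$ is a nonsquare in $\mathbb F_{p^q}$, and $G_j$ is irreducible modulo $p$. This proves the claim.

Since $\sum1/q$ diverges, Chebotarev's theorem allows us to apply Proposition~\ref{prop:sieve} with $D=4A$. Let $j$ and $p$ be as it provides for a given $n$. A number field of odd degree has a completion $F$ of odd degree over $\qq_p$. Its ramification index and residue degree are both odd. The irreducible factors of $(x^2+2j)G_j$ modulo $p$ have even degree, so Proposition~\ref{prop:local} gives $C_{n-1}(F)=\emptyset$.
\end{proof}

\section{Irreducible factors and Hausdorff-type equations}\label{sec:factor}

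In~\cite{SU19} the discriminant serves to show that $H_{n;c}$ does not split over $\qq$. In this section we prove a much stronger form of that conclusion, for every order and all large degrees.

\begin{theorem}\label{thm:factor}
Let $K$ be a number field and $k\ge0$. There is an $n_0=n_0(K,k)$ such that, for all $n\ge n_0$ and all $b_1,\dots,b_k\in K$, the polynomial
\[
f=H_n+b_1H_{n-1}+\dots+b_kH_{n-k}
\]
has an irreducible factor over $K$ of degree at least $n-k-3$.

Moreover, let $N_0$ be the even member of $\{n-k-1,n-k\}$. If $N_0$ has a prime factor greater than $k+3$ which is unramified in $K$, then this factor of $f$ has degree at least $N_0$.
\end{theorem}

\begin{corollary}\label{cor:haus}
Let $m\ge n_0(K,k)$, and let $x_i,y_i\in\mathbb C$ satisfy the Hausdorff-type equations
\[
\sum_{i=1}^mx_iy_i^l=\frac1{\sqrt\pi}\int_{-\infty}^\infty t^le^{-t^2}\,dt,\qquad l=0,1,\dots,2m-1-k.
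\]
If $\prod_i(x-y_i)\in K[x]$, then at least $m-k-3$ of the $y_i$ are distinct and conjugate over $K$. In particular, for large $m$ there is no solution in $K$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:haus}]
By the equations, $\prod_i(x-y_i)$ is orthogonal to all polynomials of degree less than $m-k$. It is therefore a $K$-linear combination of $H_m,\dots,H_{m-k}$, and Theorem~\ref{thm:factor} applies.
\end{proof}

We combine local information with prime factors of consecutive integers, as in Schur~\cite{Sch29} and Filaseta~\cite{Fi}. The point of the next lemma is that it makes no assumption on the valuations of the coefficients.

\begin{lemma}\label{lem:factor}
Let $N>0$ be even, and let $p$ be an odd prime factor of $N$ which is unramified in $K$. Let $f$ be a $K$-linear combination of $H_N,\dots,H_{N+s}$ of degree $N+s$.
\begin{enumerate}
\item[{\rm(i)}] If $g\in K[x]$ divides $f$ and $\deg g<p$, then $\deg g\le s$.
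\item[{\rm(ii)}] If $N=2p$ and $s<p$, then $f$ has an irreducible factor of degree at least $2p$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Let $\cO$ be the valuation ring of a completion of $K$ above $p$. Then $p$ is a uniformizer, and we denote reduction modulo $p$ by a bar. By \eqref{eq:Hder} we have $H_{N+i}=U_iH_N+V_iH_N'$, where $U_0=1$, $V_0=0$ and
\[
U_{i+1}=2xU_i-U_i'+2NV_i,\qquad V_{i+1}=-U_i-V_i'.
\]
Thus $U_i,V_i\in\zz[x]$, $\deg V_i<i$, and $U_i$ has leading term $(2x)^i$. Scale $f$ so that its coefficients with respect to the $H_{N+i}$ lie in $\cO$ and are not all divisible by $p$. Then
\[
f=UH_N+VH_N',\qquad U,V\in\cO[x],\quad\deg U\le s,\quad\bar U\ne0.
\]
Let $a\le s$ be the order of vanishing of $\bar U$ at $0$. By \eqref{eq:carlitz} we have $\bar f=(2x)^N\bar U$, which vanishes at $0$ to order $N+a$.

Let $\mathcal D$ be the $\cO$-span of the polynomials $x^i/i!$. It is a ring which contains $\cO[x]$ and is stable under differentiation. With $m=N/2$, formula \eqref{eq:Hexp} gives
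\[
\frac{H_N(x)}{H_N(0)}=1+\sum_{i=1}^m(-4)^i\,m(m-1)\cdots(m-i+1)\frac{x^{2i}}{(2i)!}\in1+p\mathcal D.
\]
Consequently
\begin{equation}\label{eq:div}
f/H_N(0)-U\in p\mathcal D.
\end{equation}

(i) Take $g$ primitive in $\cO[x]$, so that $f/g\in\cO[x]$. Let $e$ be the order of vanishing of $\bar g$ at $0$. The reduction of $f/g$ vanishes at $0$ to order $N+a-e$. Hence $\deg(f/g)\ge N+a-e$, that is, $\deg g\le s-a+e$. It remains to prove $e\le a$, and we may assume $e\ge1$.

By Hensel's lemma, $g$ has a monic factor $g_0\in\cO[x]$ with $\bar g_0=x^e$. In $R=\cO[x]/(g_0)$ we have $x^e\in pR$. Since $e\le p-1$,
\[
v_p(i!)\le\lfloor i/(p-1)\rfloor\le\lfloor i/e\rfloor .
\]
So the image of $\mathcal D$ in $R[1/p]$ lies in $R$. The image of $f$ is zero, and \eqref{eq:div} gives $U\in pR$. This says that $x^e$ divides $\bar U$.

(ii) Write $f=\sum f_ix^i$. Here $H_N(0)=-(2p)!/p!$ has valuation $1$. As $a<p$, relation \eqref{eq:div} shows that $v_p(f_a)=1$ and $v_p(f_i)\ge2$ for $i<a$. We also know that $v_p(f_i)\ge1$ for $i<2p+a$ and $v_p(f_{2p+a})=0$. The Newton polygon of $f$ therefore has an edge from $(a,1)$ to $(2p+a,0)$. So $f$ has a root of valuation $1/(2p)$, whose degree over $K$ is at least $2p$.
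\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
All the estimates below are independent of the $b_i$. Let $p$ be the largest prime with $2p\le N_0$. By the prime number theorem $n-2p=o(n)$. For large $n$, Lemma~\ref{lem:factor}(ii) thus gives $f=gf_1$ with $f_1$ irreducible and $d=\deg g=o(n)$.

Put $s_0=n-N_0\le k+1$. If $d\le s_0$ we are done, so assume $d>s_0$. Consider the even integers $N$ with $n-d<N\le N_0$. Their halves are $\ell=\lceil(d-s_0)/2\rceil$ consecutive integers, each at least $n/4$. Lemma~\ref{lem:factor}(i), with $s=n-N<d$, shows that
\begin{equation}\label{eq:smooth}
\text{every odd prime factor of such an $N$ is at most $d$ or ramifies in $K$.}
\end{equation}

Choose $d_0=d_0(K,k)$ larger than all the ramified primes, and such that $d\ge d_0$ implies $\ell\ge d/3$ and $\pi(d)\le2d/\log d\le d/6$. Suppose that $d\ge d_0$. We use an argument of Erd\H os~\cite{Er}. For each prime up to $d$, delete one of our $\ell$ consecutive integers at which its valuation is largest. By \eqref{eq:smooth} the product of the remaining ones divides $(\ell-1)!$. Hence $(n/4)^{\ell-\pi(d)}\le d^\ell$, and so
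\[
\Bigl(\frac n{4d}\Bigr)^{d/6}\le\Bigl(\frac n{4d}\Bigr)^{\ell-\pi(d)}\le d^{\pi(d)}\le\exp(2d).
\]
This contradicts $d=o(n)$ for large $n$. Therefore $d<d_0$.

If $\ell\ge2$, then all prime factors of $N_0/2$ and $N_0/2-1$ are less than $d_0$. By St{\o}rmer's theorem~\cite{St}, only finitely many pairs of consecutive integers have this property. So $\ell=1$ for large $n$, which means $d\le s_0+2\le k+3$. Finally, \eqref{eq:smooth} with $N=N_0$ shows that, in the present case $d>s_0$, no unramified prime greater than $k+3$ divides $N_0$.
\end{proof}

\begin{remark}
The condition on $N_0$ fails for only $(\log X)^{O_{K,k}(1)}$ integers $n\le X$. The bound $N_0$ is best possible, except perhaps when $n$ is even and $k$ is odd. Indeed, there are $k$ rational points on which $H_{n-1},\dots,H_{n-k}$ are linearly independent, and we can make $f$ vanish there. This settles the case $N_0=n-k$. If $n$ is odd and $k$ is even, the same construction with $H_{n-2},H_{n-4},\dots,H_{n-k}$ and $k/2$ positive points gives an odd polynomial $f$ with $k+1$ rational zeros.
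\end{remark}

\section{Conclusion and further remarks}\label{sec:conclusion}

We have shown that, over any number field, the discriminant of $H_{n;c}$ takes no square value for almost all $n$. Unlike the theorem of~\cite{SU19}, this cannot be proved with finitely many primes. Indeed, let $Q$ be a product of distinct odd primes and let $n\equiv-8\pmod{64Q}$. Then $-2n\in16(1+8Q\zz)$ is a square in $\qq_p$ for every $p\mid2Q$. By \eqref{eq:point}, the curve $C_{n-1}$ has points over all these fields.

By Theorem~\ref{thm:main}(iii), the assertion that $C_r(K)=\emptyset$ for all large $r$ is false for a general number field. For $K=\qq$ we expect it to hold for all $r\ge2$, in agreement with the computations in~\cite{SU19}, but we have no proof. Our criterion would need, for each individual $n$, a prime factor of some $n-j$ with prescribed splitting in a field depending on $j$. The sieve finds such a prime only for almost all $n$. It would also be interesting to remove the condition on $N_0$ from Theorem~\ref{thm:factor}, and to treat the quasi-Laguerre and quasi-Jacobi polynomials.

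\appendix
\section{Basic properties of Hermite polynomials}\label{app}

These formulas are taken from \cite[\S~5.5]{Sze}.

\medskip\noindent\textbf{Closed form}
\begin{equation}\label{eq:Hexp}
H_n(x)=\sum_{0\le i\le n/2}(-1)^i\frac{n!}{i!\,(n-2i)!}(2x)^{n-2i}.
\end{equation}

\noindent\textbf{Three-term relation}
\begin{equation}
H_{n+1}=2xH_n-2nH_{n-1}.
\end{equation}

\noindent\textbf{Derivative formulas}
\begin{equation}\label{eq:Hder}
H_{n+1}=2xH_n-H_n',\qquad H_n''=2xH_n'-2nH_n.
\end{equation}

\begin{thebibliography}{99}

\bibitem{Be} J.~B\'esineau, \emph{Ind\'ependance statistique d'ensembles li\'es \`a la fonction ``somme des chiffres''}, Acta Arith. \textbf{20} (1972), 401--416.

\bibitem{BGW} M.~Bhargava, B.~H.~Gross and X.~Wang, \emph{A positive proportion of locally soluble hyperelliptic curves over $\qq$ have no point over any odd degree extension}, J. Amer. Math. Soc. \textbf{30} (2017), 451--493.

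\bibitem{Ca} L.~Carlitz, \emph{Congruence properties of the polynomials of Hermite, Laguerre and Legendre}, Math. Z. \textbf{59} (1954), 474--483.

\bibitem{Er} P.~Erd\H os, \emph{On consecutive integers}, Nieuw Arch. Wisk. (3) \textbf{3} (1955), 124--128.

\bibitem{Fi} M.~Filaseta, \emph{The irreducibility of all but finitely many Bessel polynomials}, Acta Math. \textbf{174} (1995), 383--397.

\bibitem{FSW} C.~Frei, E.~Sofos and M.~Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{IJKS} M.~E.~H.~Ismail, J.~Jang, J.~S.~Kim and D.~Stanton, \emph{Discriminants and resultants of orthogonal polynomials}, arXiv:2611.20962.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Kim} D.-H.~Kim, \emph{On the joint distribution of $q$-additive functions in residue classes}, J. Number Theory \textbf{74} (1999), 307--336.

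\bibitem{LO} J.~C.~Lagarias and A.~M.~Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic Number Fields, Academic Press, 1977, 409--464.

\bibitem{Liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{LS} F.~Luca and P.~St\u anic\u a, \emph{On the prime power factorization of $n!$}, J. Number Theory \textbf{102} (2003), 298--305.

\bibitem{Ma} H.~Matsumura, \emph{A generalization of formulas for the discriminants of quasi-orthogonal polynomials with applications to hypergeometric polynomials}, arXiv:2303.15934.

\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{SU19} M.~Sawa and Y.~Uchida, \emph{Discriminants of classical quasi-orthogonal polynomials with application to Diophantine equations}, J. Math. Soc. Japan \textbf{71} (2019), 831--860. Theorem numbers refer to the preprint version, arXiv:1802.00605.

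\bibitem{SU20} M.~Sawa and Y.~Uchida, \emph{Algebro-geometric aspects of the Christoffel--Darboux kernels for classical orthogonal polynomials}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1243--1264.

\bibitem{Sch29} I.~Schur, \emph{Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen, II}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), 370--391.

\bibitem{Sch31} I.~Schur, \emph{Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome}, J. Reine Angew. Math. \textbf{165} (1931), 52--58.

\bibitem{St} C.~St{\o}rmer, \emph{Quelques th\'eor\`emes sur l'\'equation de Pell $x^2-Dy^2=\pm1$ et leurs applications}, Skr. Vidensk.-Selsk. Christiania I (1897), no.~2.

\bibitem{Sze} G.~Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
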